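\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Roman{fact}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\hs}[1]{\|#1\|_{\rm hs}}
\newcommand{\nuc}[1]{\|#1\|_{\rm tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\pend}{\hfill$\Box$\bigskip}

\title{Random Banach spaces.\\ The exact distance from the scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper determines how far an operator on a typical $n$--dimensional
quotient $X$ of $l_1^N$ can be from the multiples of the identity. The
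distance is measured by the Gelfand numbers
$c_k(T)=\inf\{\|T|_Z\|:\operatorname{codim}Z<k\}$, and the main quantity is
\[
\Delta(X)=\sup_{\|T\|_X\le1}\ \inf_{\lambda\in\R}\
\sum_{k=1}^n c_k(T-\lambda\Id).
\]
By duality, all results translate to subspaces of $l_\infty^N$ and
Kolmogorov numbers.

Gluskin [Gl.1] found that, for $N=n^2$, the projections of rank $k\le n/2$
on a random quotient have norm at least $ck/\sqrt{n\log n}$. Szarek [Sz.1],
[Sz.2] and Mankiewicz [Ma] then showed that bounded operators on such
spaces are close to scalars in a Euclidean sense; see [L-M-O-T] and [G-H]
for other distributions. Estimates in the norm of $X$ itself are due to
Mankiewicz and Szarek [M-S]. For $N=2n$ they obtained
$\inf_\lambda c_{n/2}(T-\lambda\Id)\le Cn^{-1/2}\|T\|_X$, and for $N=n^2$
they proved
\[
\Delta(X)\le Cn^{2/3}\log^{3/2}n .
\]
They raised the possibility that the true bound is $O(\sqrt n)$. We know of
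no later improvement of their estimate.

We prove that, for all $2n\le N\le 2^n$, a typical quotient satisfies
\[
c\sqrt{n\log N}\le\Delta(X)\le C\sqrt{n\log N}.
\]
We also find the exact order of the corresponding quantity for each single
$c_k$, $k\le n/2$, and of the least norm of a projection of rank and corank
at least $k$. The upper bounds (Section 3) follow from a Hilbert--Schmidt
estimate for all operators on $X$ (Section 2). In Section 4 we show that
{\em every} $n$--dimensional normed space has $\Delta\ge c\sqrt{n\log n}$.
Thus no space at all satisfies the bound $O(\sqrt n)$, and the random
quotients with $N$ polynomial in $n$ minimize $\Delta$ up to a constant
factor.

All spaces are real, and $c,C,c_0,\dots$ are positive numerical constants.
The probabilistic tools used without comment (Gaussian concentration, the
inequalities of Sudakov--Fernique, \v Sid\'ak and Kahane, symmetrization
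and contraction) can be found in [L-T].

\section{{\protect\large\bf Generic quotients. Two Gaussian lemmas.}}

Let $2n\le N\le2^n$. Let $\Gamma$ be an $n\times N$ matrix with independent
$N(0,1/n)$ entries and columns $g_1,\dots,g_N$, and let
$X=(\R^n,\|\cdot\|)$ be the space with unit ball $B=\Gamma(B_1^N)$. Then
$X=l_1^N/\ker\Gamma$, and $\ker\Gamma$ is Haar distributed. As in [M-S], a
property is {\em generic} if its probability is at least $1-e^{-cn}$. We
may and do assume that $n$ is large. Put
\[
L=\log(eN/n),\qquad \omega=\sqrt{N/n},\qquad E=\Gamma^*(\R^n).
\]

We write $|\cdot|$ for the Euclidean norm, $D$ for its unit ball in $\R^n$,
$P_J$ for coordinate projections, and $\|T\|_X$ for the norm of
$T:X\to X$. For a matrix $M$ with singular values
$\sigma_1(M)\ge\sigma_2(M)\ge\dots$, the Euclidean operator norm, the
Hilbert--Schmidt norm and the trace norm are $\op M$, $\hs M$ and $\nuc M$.
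Matrices are paired by $\langle M,W\rangle=\tr M^*W$. Gordon's inequality
[Go] will be used in the following form. If $G$ is a standard Gaussian
matrix, $G',G''$ are standard Gaussian vectors, and $\Omega,\Omega'$ are
compact subsets of Euclidean unit spheres, then
\begin{equation}\label{gordon}
\E\min_{y\in\Omega}\max_{z\in\Omega'}\langle Gy,z\rangle\ge
\E\max_{z\in\Omega'}\langle G',z\rangle-
\E\max_{y\in\Omega}\langle G'',y\rangle .
\end{equation}

The first lemma collects standard facts.

\begin{lemma}\label{basic}
Generically, the following hold.

{\rm(i)} $c\sqrt{L/n}\,D\subset B\subset CD$.

{\rm(ii)} $\op\Gamma\le C\omega$, and $\|\Gamma^*y\|_1\ge cNn^{-1/2}|y|$
for all $y$. In particular $\sigma_n(\Gamma)\ge c\omega$.

{\rm(iii)} $\frac12|x|\le|\Gamma x|\le2|x|$ whenever $x$ has at most
$s=c_0n/L$ nonzero coordinates.

{\rm(iv)} With $\ell=\lceil L\rceil$, we have
$\sum_{r\le\ell}\sigma_r(\Gamma P_J)^2\le C\ell$ whenever $\#J=n$.
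\end{lemma}

\pf{Proof} The first inclusion in (i) is due to Gluskin [Gl.2] (see [M-S],
Lemma 1.4). The second one and the bound on $\op\Gamma$ follow from
concentration. By (\ref{gordon}),
$\E\min_{|y|=1}\|\sqrt n\,\Gamma^*y\|_1\ge N\sqrt{2/\pi}-\sqrt{Nn}\ge0.09N$,
and concentration gives (ii). Part (iii) follows from the usual bounds for
the extreme singular values of a Gaussian matrix and a union bound over at
most $\exp(c_0n(2+\log(1/c_0)))$ supports. In (iv), the square root of the
sum has mean at most $2\sqrt\ell$ and is $n^{-1/2}$--Lipschitz in
$\sqrt n\,\Gamma$, while there are at most $e^{nL}$ sets $J$. \pend

The second lemma says that the large coordinates of the vectors in a
subspace of $E$ can be removed by a {\em linear} correction. Its proof is a
matrix version of the comparison behind Chevet's inequality.

\begin{lemma}\label{split}
There is a numerical constant $\kappa>0$ with the following property. Let
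$1\le k\le\kappa n$ and $\beta(j)=(k+j\log(eN/j))^{1/2}$. Generically,
every $N\times k$ matrix $M$ with columns in $E$ is a sum $M=Z+H$, where
\[
\op H\le\frac{1.36}{\omega}\op M,\qquad
\op{P_JZ}\le\frac{C\beta(\#J)}{\sqrt N}\op M\quad\mbox{for all }J\ne\emptyset .
\]
\end{lemma}

Note that $1.36/\omega<0.97$.

\pf{Proof} For $N\times k$ matrices put
$\tn Z=\max_J\op{P_JZ}/\beta(\#J)$, and let $\tn\cdot_*$ be the dual norm.
If $G_3$ is a standard Gaussian $N\times k$ matrix and $\#J=j$, then
$\op{P_JG_3}>(2+t)\beta(j)$ has probability at most $e^{-t^2\beta(j)^2/2}$.
There are at most $e^{\beta(j)^2}$ such sets, and $\beta(j)^2\ge j$. Hence
$\E\tn{G_3}\le C$.

Let $C_1$ be a large constant. For $n\times N$ matrices $G$ define
\[
\Phi(G)=\sup\bigl\{\langle G,VW^*\rangle:\ \op V\le1,\
\sqrt n\,\nuc W+C_1\tn W_*\le1\bigr\},
\]
where $V$ is $n\times k$ and $W$ is $N\times k$. Write $W=UR$, where $U$
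has orthonormal columns and $R=(W^*W)^{1/2}$. For two pairs $(V,W)$ and
$(V',W')$ we have
\[
VW^*-V'W'^*=(VR-V'R')U^*+V'(R'-R)U^*+V'(W-W')^*.
\]
Since $1.01^{-2}+2\cdot11^{-2}\le1$, the Cauchy--Schwarz inequality gives
\[
\hs{VW^*-V'W'^*}^2\le1.01^2\hs{VR-V'R'}^2+11^2\hs{R-R'}^2+11^2\hs{W-W'}^2 .
\]
Take $G=\sqrt n\,\Gamma$, and let $G_1,G_2,G_3$ be independent standard
Gaussian matrices of sizes $n\times k$, $k\times k$, $N\times k$. By the
Sudakov--Fernique inequality,
\begin{align*}
\E\Phi(G)&\le\E\sup_{V,W}\bigl(1.01\langle G_1,VR\rangle
+11\langle G_2,R\rangle+11\langle G_3,W\rangle\bigr)\\
&\le\frac{1.01(\sqrt n+\sqrt k)+22\sqrt k}{\sqrt n}
+\frac{11\,\E\tn{G_3}}{C_1}\le1.05,
\end{align*}
provided $\kappa$ is small and $C_1$ is large.

Write $G=(GG^*)^{1/2}O$. The rows of $O$ form an orthonormal basis of $E$.
By rotation invariance $\E(G\,|\,O)=\mu O$, where $\mu=\E\sigma$ and
$\sigma$ is a uniformly chosen singular value of $G$. Since $\E\sigma^2=N$
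and $\E\sigma^4=N(N+n+1)$, H\"older's inequality gives
$\mu\ge N/\sqrt{N+n+1}\ge0.81\sqrt N$. The function $\Phi$ is convex and
$n^{-1/2}$--Lipschitz, so
\[
\E e^{t\mu\Phi(O)}\le\E e^{t\Phi(G)}\le e^{1.05t+t^2/2n}\qquad(t>0).
\]
Thus $\mu\Phi(O)\le1.1$ with probability at least $1-e^{-n/800}$.

Suppose this holds, and let $\op M\le1$. Then $M=O^*V$ with $\op V\le1$, so
for every $W$
\[
\langle M,W\rangle=\langle O,VW^*\rangle\le
1.36\,N^{-1/2}\bigl(\sqrt n\,\nuc W+C_1\tn W_*\bigr).
\]
The right side is the support function of the convex set of all sums $Z+H$
with $\op H\le1.36/\omega$ and $\tn Z\le1.36\,C_1N^{-1/2}$. Hence $M$
belongs to that set. \pend

\section{{\protect\large\bf The Hilbert--Schmidt estimate.}}

All our upper bounds come from the following theorem.

\begin{thm}\label{main}
A generic $X$ has the following property. For every $T$ with $\tr T=0$
there is an operator $u:\R^n\to l_2$ such that
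\[
\hs u\le C\sqrt n\,\|T\|_X\qquad\mbox{and}\qquad
\|Tx\|\le|ux|\quad\mbox{for all }x\in\R^n.
\]
\end{thm}

We lift $T$ to $l_1^N$, set aside the heavy rows of the lifting, and treat
the large and the small singular values of what remains separately. This
plan is modelled on the proofs of robustness for products of random linear
codes in [K-P] and [D-H-L-V].

Let $\eps>0$ be a small numerical constant, to be fixed at the end. Until
then, $c$ and $C$ do not depend on $\eps$. Put
\[
k=\lfloor\eps^2n\rfloor,\qquad p=\eps^3,\qquad d=\lfloor\delta n/L\rfloor .
\]
If $\delta=\delta(\eps)$ is small enough, then
\begin{equation}\label{par}
d+d/p\le\min\{s,k\},\qquad d\log(3eN/d)\le c_1k,
\end{equation}
where $c_1\le1$ is the constant appearing in the proof of Lemma
\ref{corner}. If $d=0$, then $L>\delta n$, and by Lemma \ref{basic} (i) the
theorem holds with $u$ a multiple of the identity. So assume $d\ge1$, and
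put $\tau=\sqrt{n/d}$. Then $1\le\tau^2\le2L/\delta$. We work on the events
of Lemmas \ref{basic} and \ref{split}.

Let $\mathcal S$ be the set of $N\times N$ matrices with entries in
$d^{-1}\mathbb Z$ and columns in $B_1^N$. Each such column has at most $d$
nonzero entries, and
\[
\#\mathcal S\le\binom{2N+d}{d}^N\le e^{c_1kN}.
\]
If $\|T\|_X\le1$, then $T\Gamma=\Gamma S$ for some $S$ with columns in
$B_1^N$. Rounding the entries of $S$ towards zero, we get
\begin{equation}\label{lift}
T\Gamma=\Gamma(S_0+S_1),\qquad S_0\in\mathcal S,\qquad
\hs{\Gamma S_1}\le2\omega\tau .
\end{equation}
Indeed, the columns of $S_1$ lie in $B_1^N\cap d^{-1}B_\infty^N$. This set
is the convex hull of the vectors with $d$ nonzero entries $\pm1/d$, so by
Lemma \ref{basic} (iii) its image under $\Gamma$ lies in $2d^{-1/2}D$.

The next lemma is a form of the estimates for mixing operators in [Sz.2]
and [Ma].

\begin{lemma}\label{corner}
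Generically, there is a set $\mathcal P$ of orthogonal projections of rank
$m=\lfloor n/2\rfloor$, of Haar measure at least $0.9$, with the following
property. If $P\in\mathcal P$ and $\|T\|_X\le1$, then $PT(\Id-P)$ is within
Hilbert--Schmidt distance $C\tau/\eps$ of an operator of rank at most $k$.
\end{lemma}

\pf{Proof} Fix $P$ and $S_0\in\mathcal S$. Let $K$ and $K_1$ be the
orthogonal projections onto $\ker\Gamma$ and $\ker P\Gamma$, and let
$M=P\Gamma S_0K_1$. Condition on $P\Gamma$. Then $M$ is fixed, and
$M^*M\ge\sigma_k(M)^2Q$ for an orthogonal projection $Q\le K_1$ of rank
$k$. The space $\ker\Gamma$ is uniformly distributed in $\ker P\Gamma$, so
\[
\E\tr QK=k(N-n)/(N-m)\ge k/2 .
\]
As a function on $SO(N-m)$, $\tr QK$ is $2\sqrt k$--Lipschitz for the
Hilbert--Schmidt metric. By concentration on this group (see [Mi-S]),
$\tr QK\ge k/4$ outside a set of probability $2e^{-2c_1kN}$. Consequently,
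with probability at least $1-e^{-n}$,
\begin{equation}\label{small}
\hs{MK}\ge\tfrac12\sqrt k\,\sigma_k(M)\qquad\mbox{for all }S_0\in\mathcal S.
\end{equation}
Let $\mathcal P$ be the set of those $P$ for which (\ref{small}) holds. By
Fubini's theorem its measure is at least $0.9$, except with probability
$10e^{-n}$.

Now let $P\in\mathcal P$, and take $S_0,S_1$ from (\ref{lift}). Since
$P\Gamma K_1=0$,
\begin{equation}\label{cor}
PT(\Id-P)\Gamma K_1=M+P\Gamma S_1K_1 .
\end{equation}
Multiplying by $K$ on the right gives $\hs{MK}\le2\omega\tau$, whence
$\sigma_k(M)\le4\omega\tau/\sqrt k$. As $M$ has rank at most $n$, the right
side of (\ref{cor}) is within distance $C\omega\tau/\eps$ of a matrix of
rank at most $k$. Finally, $\Gamma$ has a right inverse $\Gamma^+$ of norm
at most $C/\omega$, and $\Gamma^+(\Id-P)$ takes values in $\ker P\Gamma$.
So multiplication by $\Gamma^+(\Id-P)$ on the right turns the left side of
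(\ref{cor}) into $PT(\Id-P)$. \pend

\pf{Proof of Theorem \ref{main}} Let $\|T\|_X\le1$ and $\tr T=0$, and use
(\ref{lift}). Let $I$ be the set of rows of $S_0$ with more than $pN$
nonzero entries. Then $\#I\le d/p$. The matrix $F=S_0-P_IS_0$ has at most
$pN$ nonzero entries in each row and at most $d$ in each column. Let $\Pi$
be the orthogonal projection whose kernel is spanned by the $g_i$,
$i\in I$. Write
\[
T=\Gamma A+\Pi T,\qquad\theta=\hs{\Pi T},
\]
where $A$ is an $N\times n$ matrix whose rows $a_i$ vanish for $i\notin I$.
Our goal is to bound $\theta$ and $\alpha=\sum_i|a_i|$.

We have $\Pi T\Gamma=\Pi\Gamma(F+S_1)$. By (\ref{par}) and Lemma
\ref{basic} (iii), $|\Pi\Gamma f|\ge|f|/2$ for each column $f$ of $F$.
Therefore
\begin{equation}\label{F}
\hs F\le C\omega(\theta+\tau).
\end{equation}
Next, $\Gamma(A\Gamma-P_IS_0)=(\Id-\Pi)\Gamma(F+S_1)$, and the same lemma
gives $\hs{A\Gamma-P_IS_0}\le C\omega(\theta+\tau)$. The absolute values of
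the entries of $A\Gamma$ thus sum to at most
$N+C\sqrt{N\,\#I}\,\omega(\theta+\tau)$. Applying Lemma \ref{basic} (ii) to
each row, we obtain
\begin{equation}\label{alpha}
\alpha\le C\sqrt n+C\sqrt{\#I}\,(\theta+\tau).
\end{equation}

Write $\Pi T=T_1+T_2$, where $T_1$ is the part of the singular value
decomposition corresponding to the $k$ largest singular values.

\medskip
{\bf Claim.} $\sqrt k\,\op{T_2}\le\hs{T_1}\le C(\eps\theta+\tau)$.
\medskip

Only the second inequality needs proof. Let $Y=\Pi T\Gamma$, and let
$\Sigma$ be the diagonal matrix of its $k$ largest singular values. Then
$\hs\Sigma\ge c\omega\hs{T_1}$. We have $U^*Y=\Sigma M^*$, where $U$ and
$M$ have $k$ orthonormal columns, lying in the range of $\Pi$ and in $E$,
respectively. Apply Lemma \ref{split} twice:
\[
M=Z+H,\qquad\Gamma^*U=Z'+H'.
\]
Here $\op H\le0.97$, $\op Z\le2$ and $\op{H'}\le C$. Since
$\beta(j)\le C\eps\sqrt N$ for $j\le pN$, the sparsity of the rows of $F$
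gives $\hs{FZ}\le C\eps\hs F$. Since $\beta(j)\le C\eps\sqrt n$ for
$j\le d$, the sparsity of the columns gives $\hs{Z'^*F}\le C\eps\hs F$. Now
\[
\Sigma(\Id-M^*H)=U^*YZ=Z'^*FZ+H'^*FZ+U^*\Gamma S_1Z .
\]
Hence $0.03\hs\Sigma\le C\eps\hs F+4\omega\tau$, and the Claim follows from
(\ref{F}).

\medskip
It remains to estimate $\hs{T_2}$. We have $\tr T_2=-\tr\Gamma A-\tr T_1$,
where $|\tr\Gamma A|\le C\alpha$ and $|\tr T_1|\le\sqrt k\,\hs{T_1}$. By
(\ref{alpha}), the Claim and the inequality $\#I\le\eps^2n$,
\begin{equation}\label{trace}
n^{-1/2}|\tr T_2|\le C(\eps\theta+\tau).
\end{equation}
Let $R=T_2-n^{-1}(\tr T_2)\Id$. For a random orthonormal pair $x,y$,
\[
\E\langle x,Ry\rangle^2=\frac1{n-1}\Bigl(\frac{\hs R^2}{n}
-\frac{\hs R^2+\tr R^2}{n(n+2)}\Bigr)\ge\frac{\hs R^2}{(n-1)(n+2)} .
\]
So the average of $\hs{PR(\Id-P)}^2$ over projections of rank $m$ is at
least $\hs R^2/5$. This quantity never exceeds $\hs R^2$, so it is at least
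$\hs R^2/20$ on a set of measure at least $0.15$. Choose $P\in\mathcal P$
in that set. The operator $PR(\Id-P)=PT_2(\Id-P)$ differs from $PT(\Id-P)$
by an operator of rank at most $2k$. By Lemma \ref{corner} and the Claim,
\[
\frac{\hs R}{\sqrt{20}}\le\hs{PT_2(\Id-P)}\le
\sqrt{3k}\,\op{T_2}+\frac{C\tau}{\eps}\le C\eps\theta+\frac{C\tau}{\eps}.
\]
Together with (\ref{trace}) and the Claim, this gives
$\theta\le C\eps\theta+C\tau/\eps$.

Fix $\eps$ so that $C\eps\le1/2$ and $\eps^2\le\kappa$. Then
$\theta+\tau\le C\sqrt L$. Since $\#I\le s$, (\ref{alpha}) yields
$\alpha\le C\sqrt n$. Finally, by Lemma \ref{basic} (i),
\[
\|Tx\|\le\sum_i|\langle a_i,x\rangle|+\|\Pi Tx\|
\le\Bigl(\alpha\sum_{a_i\ne0}\frac{\langle a_i,x\rangle^2}{|a_i|}\Bigr)^{1/2}
+C\sqrt{\frac nL}\,|\Pi Tx| .
\]
The two terms have the form $|u'x|$ and $|u''x|$, with $\hs{u'}=\alpha$ and
$\hs{u''}=C\theta\sqrt{n/L}$. Take $ux=\sqrt2\,(u'x,u''x)$. \pend

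\section{{\protect\large\bf The Gelfand numbers.}}

\begin{thm}\label{gelfand}
For a generic $X$ and every $T$, with $\lambda=n^{-1}\tr T$, we have
\begin{gather*}
c_k(T-\lambda\Id)\le C\Bigl(\frac{\sqrt n}{k}+\sqrt{\frac Lk}\,\Bigr)\|T\|_X
\qquad(1\le k\le n),\\
\sum_{k=1}^nc_k(T-\lambda\Id)\le C\sqrt{n\log N}\,\|T\|_X .
\end{gather*}
\end{thm}

\noindent{\bf Remark.} The second estimate does not follow by summing the
first, which would give $\sqrt n\log n$ for $N=n^2$. The terms of order
$\sqrt n/k$ cannot all occur for the same operator.

\medskip
We need a variant of the estimates of Carl and Pajor [C-P] and Gluskin
[Gl.2].

\begin{lemma}\label{width}
Let $y_1,\dots,y_N$ be vectors in a Euclidean space, let $k<N$, and suppose
that $|y_j|\le t/\sqrt{\log(ej/k)}$ for all $j>k$. Then there is a subspace
of codimension at most $2k$ whose intersection with
${\rm absconv}\{y_1,\dots,y_N\}$ has radius at most $7t/\sqrt k$.
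\end{lemma}

\pf{Proof} Project orthogonally onto $\{y_1,\dots,y_k\}^\perp$. This costs
$k$ dimensions, and it leaves us to find a section of codimension at most
$k$ when $y_1=\dots=y_k=0$. By \v Sid\'ak's inequality, the set
$V=\{x:\max_j|\langle x,y_j\rangle|\le4t\}$ has Gaussian measure at least
\[
\prod_{j>k}\bigl(1-(k/ej)^8\bigr)\ge e^{-k/800}.
\]
By concentration, a standard Gaussian vector $G''$ satisfies
$\E{\rm dist}(G'',V)\le\sqrt k/20$. Let $\Omega$ be the set of points of
norm $r=7t/\sqrt k$ in ${\rm absconv}\{y_j\}$; we may assume it is not
empty. Then $\E\max_{y\in\Omega}\langle G'',y\rangle\le4t+r\sqrt k/20$. For
a standard Gaussian matrix $G$ with $k$ rows, (\ref{gordon}) gives
\[
\E\min_{y\in\Omega}|Gy|\ge r\sqrt{k/2}-4t-r\sqrt k/20>0 .
\]
So for some $G$ the subspace $\ker G$ misses $\Omega$. \pend

\pf{Proof of Theorem \ref{gelfand}} Let $\|T\|_X\le1$ and
$T_0=T-\lambda\Id$. Since $|\lambda|\le1$, we have $\|T_0\|_X\le2$. Theorem
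\ref{main} provides $u$ with $\hs u\le1$ and $\|T_0x\|\le C\sqrt n\,|ux|$.
Let $u_1$ be obtained from $u$ by deleting its $\ell=\lceil L\rceil$
largest singular values. Then $u=u_1$ on a subspace of codimension $\ell$,
and $\op{u_1}^2\le1/\ell$. If $\#J=n$, Lemma \ref{basic} (iv) gives
\[
\hs{u_1\Gamma P_J}^2\le\sum_r\sigma_r(u_1)^2\sigma_r(\Gamma P_J)^2
\le\frac1\ell\sum_{r\le\ell}\sigma_r(\Gamma P_J)^2\le C .
\]
Let $\rho_1\ge\dots\ge\rho_N$ be the numbers $|u_1g_j|$ in decreasing
order. We have shown that $\sum_{j\le n}\rho_j^2\le C$. In particular,
$\rho_j\le C/\sqrt n$ for $j\ge n$.

For $k\le n$ put $b_k=\max_{k\le j\le n}\rho_j\sqrt{\log(ej/k)}$. Then
$b_k^2\le\sum_{i\ge0,\,2^ik\le n}(i+2)\rho_{2^ik}^2$, and so
\begin{equation}\label{square}
\sum_{k\le n}b_k^2\le\sum_{i\ge0}(i+2)2^{-i}\sum_{j\le n}\rho_j^2\le C .
\end{equation}
Apply Lemma \ref{width} to the rearranged vectors $u_1g_j$, with
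$t=b_k+C\sqrt{\log(eN/k)/n}$. For $\ell\le k\le n$ we obtain
\[
c_{4k}(T_0)\le Cb_k\sqrt{\frac nk}+C\sqrt{\frac{L+\log(n/k)}{k}} .
\]
For $j<4\ell$ we use $c_j(T_0)\le2$.

The sequence $(b_k)$ is nonincreasing, so $b_k\le C/\sqrt k$ by
(\ref{square}). Since $\log(n/k)\le n/k$, the first estimate of the theorem
follows. Summing instead, and using (\ref{square}) with the Cauchy--Schwarz
inequality, we get
\[
\sum_jc_j(T_0)\le8\ell+C\sqrt{n\log n}+C\sqrt{nL}\le C\sqrt{n\log N}.
\]
\pend

\section{{\protect\large\bf Operators far from the scalars.}}

We now show that Theorem \ref{gelfand} cannot be improved. The first
statement has nothing to do with randomness.

\begin{thm}\label{all}
Every normed space $X$ of dimension $n\ge2$ satisfies
$\Delta(X)\ge c\sqrt{n\log n}$.
\end{thm}

For the second statement put
\[
\varphi(k)=\max\Bigl\{1,\ \min\Bigl\{\frac{k}{\sqrt n},\sqrt{\frac kL}\Bigr\}\Bigr\}.
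\]

\begin{prop}\label{proj}
A generic $X$ admits, for every $k\le n/2$, a projection $P$ with
$k\le{\rm rank}\,P\le n/2$ and $\|P\|_X\le C\varphi(k)$.
\end{prop}

\begin{cor}\label{sharp}
For a generic $X$ and all $k\le n/2$, the following hold up to numerical
factors.

{\rm(i)} $\sup_{\|T\|_X\le1}\inf_\lambda c_k(T-\lambda\Id)$ equals
$1/\varphi(k)$.

{\rm(ii)} The least norm of a projection of rank and corank at least $k$
equals $\varphi(k)$.

{\rm(iii)} $\Delta(X)$ equals $\sqrt{n\log N}$.
\end{cor}

\noindent{\bf Remark.} For $N=n^2$, part (ii) removes the logarithm from
Gluskin's bound when $k\le n/\log n$, and shows that it is needed when $k$
is proportional to $n$.

\pf{Proof of Corollary \ref{sharp}} If $P$ is a projection of rank and
corank at least $k$, then every subspace of codimension less than $k$ meets
both its range and its kernel. Hence
$c_k(P-\lambda\Id)\ge\max\{|\lambda|,|1-\lambda|\}\ge1/2$. So (i) and (ii)
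follow from Theorem \ref{gelfand} and Proposition \ref{proj}. Taking
$k=\lfloor n/2\rfloor$ we get $\Delta(X)\ge c\sqrt{nL}$. Since
$\log N\le L+\log n$, Theorems \ref{all} and \ref{gelfand} give (iii).
\pend

\pf{Proof of Proposition \ref{proj}} We first find a projection of rank $r$
and norm at most $C\varphi(r)$ for each $r\in[\log N,n/2]$. For fixed
$\Gamma$, a random orthogonal projection $P$ of rank $r$ satisfies
$\max_j|Pg_j|\le C\sqrt{r/n}$ with positive probability. By Lemma
\ref{basic} (i), $\|P\|_X\le C\sqrt{r/L}$. This suffices if $r>s$, since
then $\sqrt{r/L}\le Cr/\sqrt n$.

For $r\le s$ we also use the projection onto the span of $r$ of the $g_j$,
as in [M-S], Proposition 4.1. To obtain a generic statement we try
$q=\lfloor n/r\rfloor$ disjoint sets $J_1,\dots,J_q$ of size $r$. Fix
indices $j_b\notin J_b$, and put $\phi(i)=j_b$ for $i\in J_b$. The graph
with edges $\{i,\phi(i)\}$ has at most one cycle in each component, so it
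has a proper colouring with three colours. Condition on the vectors outside
one colour class. The variables
$\langle g_i,g_{\phi(i)}\rangle/|g_{\phi(i)}|$, with $i\in\bigcup J_b$ in
that class, are then at most $n$ independent $N(0,1/n)$ variables. Their
squares sum to at most $C$, except with probability $e^{-3n}$. There are at
most $N^q\le e^n$ choices of $(j_b)$. So, generically,
$\sum_i\langle g_i,g_{\phi(i)}\rangle^2\le C$ for all choices, and
therefore one of the sets $J=J_b$ satisfies
\[
\sum_{i\in J}\langle g_i,g_j\rangle^2\le C/q\le2Cr/n
\qquad\mbox{for all }j\notin J.
\]
Let $P$ be the orthogonal projection onto the span of the $g_i$, $i\in J$.
For $j\notin J$, Lemma \ref{basic} (iii) gives $Pg_j=\sum_{i\in J}a_ig_i$
with $|a|\le C\sqrt{r/n}$. Hence $\|P\|_X\le\max\{1,Cr/\sqrt n\}$. The
better of the two projections has norm at most $C\varphi(r)$.

For $k<\log N$ take $r=\lceil\log N\rceil$. Then $\varphi(r)\le C$, because
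either $N\le n^2$ or $\log N\le2L$. If this $r$ exceeds $n/2$, then
$L\ge cn$, and all orthogonal projections have norm at most $C$. \pend

The proof of Theorem \ref{all} begins with a dichotomy similar to the one
used by Szarek and Tomczak-Jaegermann [Sz-T] for the nontrivial projection
problem. It relies on two known results. The first is due to Figiel,
Tomczak-Jaegermann and Pisier (see [Pi], Chapter 3).

\begin{fact}\label{ell}
Every $n$--dimensional normed space can be represented on $\R^n$ so that a
standard Gaussian vector $G$ satisfies $\E\|G\|\le\sqrt n$ and
$\E\|G\|_*\le C\sqrt n\log n$.
\end{fact}

The second is the proportional Dvoretzky--Rogers lemma ([B-S], [Sz-Ta]; see
also [V]).

\begin{fact}\label{DR}
Let $K\subset\R^n$ be a symmetric convex body and $\mathcal E$ the ellipsoid
of minimal volume containing it. There are at least $n/2$ points
$z_i\in K\cap\partial\mathcal E$ such that
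$\|\sum a_iz_i\|_{\mathcal E}\ge c|a|$ for all $a$.
\end{fact}

These $z_i$ are extreme points of $K$. For any $m$ of them, the
$\mathcal E$--orthogonal projection onto their span yields an operator
$u:\R^n\to\R^m$ which sends them to the unit vectors $e_1,\dots,e_m$ and
maps $K$ into $CB_2^m$.

\pf{Proof of Theorem \ref{all}} A projection of rank one and norm one shows
that $\Delta(X)\ge1/2$, so we may assume that $n$ is large. If
${\rm rank}\,T\le n/2$ and $j\le n/2$, then
$c_j(T-\lambda\Id)\ge|\lambda|$, and so $c_j(T)\le2c_j(T-\lambda\Id)$. It
is therefore enough to find $T\ne0$ of rank at most $n/2$ with
\begin{equation}\label{goal}
\sum_{j\le n/2}c_j(T)\ge c\sqrt{n\log n}\,\|T\|_X .
\end{equation}

Represent $X$ as in Fact \ref{ell}, and let $B$ be its unit ball. Put
$\rho=n^{0.49}$ and $m=\lfloor n/4\rfloor$, and apply Fact \ref{DR} to
${\rm conv}(B\cup\rho D)$. We obtain points $x_1,\dots,x_m$, all in
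$\rho D$ or all in $B$, and $u:\R^n\to\R^m$ such that
\[
ux_i=e_i,\qquad|ux|\le C\|x\|,\qquad\op u\le C/\rho .
\]

\medskip\noindent{\em Case 1: all $x_i$ lie in $\rho D$.} Here a random
operator gives more than (\ref{goal}). Define $w:\R^m\to X$ by $we_i=x_i$.
Since $\hs w^2\le m\rho^2$, there is a subspace $H\subset\R^m$ of dimension
at least $3m/4$ with $\op{w|_H}\le2\rho$. Put $\Lambda=2n^{0.99}$. A
standard Gaussian vector $\xi$ in any subspace of $H$ satisfies
$\E\|w\xi\|\le\Lambda$. In particular, $\|wy\|\le C\Lambda|y|$ for
$y\in H$. Let $k=\lfloor n/\log^2n\rfloor$, and let $\xi_1,\dots,\xi_m$ be
independent standard Gaussian vectors in $H$.

Fix a subspace $Z\subset H$ of codimension $k$, and let $h=\dim Z\ge n/8$.
The set $V=\{y\in Z:\|wy\|\le2\Lambda\}$ has Gaussian measure at least
$1/2$ in $Z$. So, with probability at least $1-e^{-cn}$, the projection of
$\xi_i$ onto $Z$ has length between $\sqrt h/2$ and $2\sqrt h$, and lies
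within $\sqrt h/4$ of some $y\in V$. This $y$ satisfies $|y|\le3\sqrt n$
and $\langle\xi_i,y\rangle\ge h/8$. The probability that this fails for all
$i$ is at most $e^{-cnm}$.

The subspaces $Z$ admit a $1/n$--net, for the operator distance between
their orthogonal projections, with at most $\exp(Ckn\log n)=e^{o(n^2)}$
elements. So we can fix the $\xi_i$ in such a way that suitable $i$ and $y$
exist for each element of the net, and the matrix $\Xi$ with rows $\xi_i$
has $\op\Xi\le C\sqrt n$. For an arbitrary $Z$, take the vector $y$ of a
nearest element of the net and project it onto $Z$. This moves it by at
most $3/\sqrt n$. Thus every $Z\subset H$ of codimension $k$ contains a
vector $y$ with
\[
\|wy\|\le C\Lambda\qquad\mbox{and}\qquad\|\Xi y\|_\infty\ge cn .
\]

Fact \ref{DR}, applied to the dual ball, gives by duality an operator
$v:\R^m\to X$ with $\|y\|_\infty\le\|vy\|\le C|y|$. Put $T=v\Xi u$. Then
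$\|T\|_X\le C\sqrt n$. Since $Twy=v\Xi y$, we have $c_k(T)\ge cn/\Lambda$.
Hence $kc_k(T)\ge cn^{0.51}(\log n)^{-2}\|T\|_X$, which implies
(\ref{goal}).

\medskip\noindent{\em Case 2: all $x_i$ lie in $B$.} Let $f_i=u^*e_i$, and
let the letter $\gamma$ denote independent $N(0,1)$ variables. We have
\begin{equation}\label{f}
f_i(x_j)=\delta_{ij},\qquad\sum_if_i(x)^2\le C\|x\|^2,\qquad
\E\Bigl\|\sum_i\gamma_if_i\Bigr\|_*\le n^{0.02}.
\end{equation}
Let $\mathcal K$ be the set of powers of $2$ in $[n^{0.9},n^{0.95}]$, and
let $\nu=\#\mathcal K$, which is of order $\log n$. We shall build one
operator for each $k\in\mathcal K$. Their contributions to (\ref{goal})
will add up, while their sum will have norm only $C\sqrt\nu$. Put
$b=n^{-0.12}$ and $\psi(z)=\min\{z^2,b|z|\}$.

\medskip
{\bf Claim A.} There are disjoint sets $J_k\subset\{1,\dots,m\}$,
$k\in\mathcal K$, with $\#J_k=k$, such that
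\[
\sum_{k\in\mathcal K}\frac nk\sum_{i\in J_k}\psi(f_i(x))\le C\nu
\qquad\mbox{for all }x\in B.
\]

Independently for each $i$, put $i$ into at most one of the sets, choosing
$J_k$ with probability $2k/m$. The function $\psi$ is $2b$--Lipschitz and
$\psi(z)\le z^2$. By symmetrization, contraction and (\ref{f}),
\[
\E\sup_{x\in B}\sum_{i\in J_k}\psi(f_i(x))\le\frac{Ck}{m}
+Cb\,\E\Bigl\|\sum_i\gamma_if_i\Bigr\|_*\le\frac{Ck}{n}.
\]
So the required inequality holds with probability at least $1/2$. Also,
$\#J_k\ge k$ for all $k$ with probability close to $1$. Discarding the
extra indices proves Claim A.

\medskip
{\bf Claim B.} There are vectors $w_i\in X$, $i\in J=\bigcup J_k$, such
that

(a) $\|\sum_{i\in J}a_iw_i\|\le2|a|$ for all $a\in\R^J$;

(b) $\|w_i\|\le n^{-0.2}$ for all $i\in J$;

(c) $\|\sum_{i\in J_k}a_iw_i\|\ge\sqrt k/10$ whenever $a\in[-1,1]^{J_k}$
and $|a|^2\ge7k/8$.

\medskip
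Let $\mu=\max_{|t|=1}\E\|\sum_it_i\gamma_ix_i\|$. By (\ref{f}) and the
inequalities of Cauchy--Schwarz and Kahane,
\[
m=\E\Bigl(\sum_i\gamma_if_i\Bigr)\Bigl(\sum_i\gamma_ix_i\Bigr)
\le Cn^{0.02}\mu\sqrt m ,
\]
so $\mu\ge cn^{0.48}$. Let $q$ be the power of $2$ in $[\sqrt n,2\sqrt n)$,
and let $r=\lceil2m/q\rceil$. Then $2m\le qr\le3m$. Take $t$ attaining the
maximum, repeat each $x_i$ exactly $\lceil mt_i^2\rceil$ times, and add
zero vectors to get a list $z_1,\dots,z_{qr}\in B$. It satisfies
\begin{equation}\label{z}
\E\Bigl\|\sum_j\gamma_jz_j\Bigr\|\ge\mu\sqrt m,\qquad
\E\Bigl\|\sum_jy_j\gamma_jz_j\Bigr\|\le\mu|y|\quad\mbox{for all }y\in\R^{qr}.
\end{equation}
Split the list into blocks $I_1,\dots,I_q$ of length $r$. Choose
$\pi:J\to\{1,\dots,q\}$ taking each value $k/q$ times on each $J_k$, and
put
\[
w_i=\frac1{\mu\sqrt r}\sum_{j\in I_{\pi(i)}}\gamma_{ij}z_j .
\]
With probability close to $1$, all $\|w_i\|$ are at most
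$2\sqrt r/\mu\le Cn^{-0.23}$. This gives (b).

For $a\in\R^J$ let $\Psi(a)=\|\sum a_iw_i\|$ and
$y_h=(\sum_{\pi(i)=h}a_i^2)^{1/2}$. The vector $\sum a_iw_i$ has the same
law as $(\mu\sqrt r)^{-1}\sum_hy_h\sum_{j\in I_h}\gamma_jz_j$. So
$\E\Psi(a)\le|a|$ by (\ref{z}). For $a$ as in (c) we have
$0\le y_h\le\sqrt{k/q}$, and hence
$\sum_h(\sqrt{k/q}-y_h)^2\le k-|a|^2\le k/8$. Both parts of (\ref{z}) and
the triangle inequality now give
\[
\E\Psi(a)\ge\sqrt{\frac{km}{qr}}-\sqrt{\frac k8}\ge0.22\sqrt k .
\]
As a function of the $\gamma_{ij}$, $\Psi(a)$ is $|a|/\mu$--Lipschitz.
Moreover $\#J\le2n^{0.95}=o(\mu^2)$. So, with probability close to $1$,
$|\Psi-\E\Psi|\le0.01$ on a $0.01$--net of the unit sphere of $\R^J$. Both
$\Psi$ and $\E\Psi$ are seminorms, so $|\Psi(a)-\E\Psi(a)|\le0.04|a|$ for
all $a$. This gives (a) and (c), and proves Claim B.

\medskip
Now define
\[
Tx=\sum_{k\in\mathcal K}\sqrt{\frac nk}\,\sum_{i\in J_k}f_i(x)\,w_i .
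\]
Its rank is at most $m$. Let $x\in B$. By Claim A and (a), the terms with
$|f_i(x)|\le b$ add up to a vector of norm at most $C\sqrt\nu$. By Claim A
and (b), the norms of the other terms add up to at most
$C\nu n^{-0.2}/b\le C$. Thus $\|T\|_X\le C\sqrt\nu$.

Let $k\in\mathcal K$, and let $Z\subset X$ have codimension less than
$k/8$. Take an extreme point $a$ of the set
\[
\Bigl\{a\in[-1,1]^{J_k}:\ \sum_{i\in J_k}a_ix_i\in Z\Bigr\}.
\]
More than $7k/8$ of its coordinates equal $\pm1$. The vector
$x=\sum a_ix_i\in Z$ has $\|x\|\le k$, while (\ref{f}) and (c) give
$\|Tx\|\ge\sqrt n/10$. Hence $c_{k/8}(T)\ge\sqrt n/(10k)$. The intervals
$(k/16,k/8]$ are disjoint, so
\[
\sum_{j\le n/2}c_j(T)\ge\frac{\nu\sqrt n}{160}\ge c\sqrt{n\nu}\,\|T\|_X .
\]
This is (\ref{goal}). \pend

\end{document}
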